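\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\fp}{\mathbf{p}}
\newcommand{\fr}{\mathbf{r}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{0.5cm}
\begin{center}
{\Large \textbf{A Short Proof of the Graded Domain Theorem}}
\end{center}
\vspace{0.3cm}

\begin{abstract}
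Vysok\'y's global theory of $\Z$-graded manifolds rests on the graded domain
theorem: the pullbacks of the coordinates can be prescribed freely, and they
determine a morphism into a graded domain. Coordinates of both positive and
negative degrees are allowed, so functions are formal power series and no
nilpotency is available.

We derive both existence and uniqueness from one elementary lemma. It says that
a linear map of sheaves which intertwines the multiplications by coordinates is
determined by its value on the unit. The proof needs no polynomial approximation
and no powers of ideals, and it never expands a product of two Taylor series.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
Morphisms of graded manifolds are defined as morphisms of locally ringed spaces,
yet in practice one writes them down in coordinates. The \textit{graded domain
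theorem} \cite[Theorem 3.13]{vysoky} and its global version
\cite[Theorem 3.29]{vysoky} justify this practice:

\medskip
\textit{Morphisms into a graded domain over $V$ correspond bijectively to
collections of functions which have the same degrees as its coordinates and whose
values define a map into $V$.}
\medskip

The treatise \cite{vysoky} contains many results, and we regard this one as the
main one. Degree shifted vector bundles, products, total spaces, the inverse
function theorem and submanifolds are all obtained there with its help. Our goal
is to prove it more simply, in both versions and including the explicit formula
for the morphism.

The statement goes back to the chart theorem for supermanifolds, see
\cite[\S 2.1]{leites} or \cite[Chapter 4]{varadarajan}. There are analogues for
points with values in super Weil algebras \cite[Proposition 3.13]{bcf}, for
$\Z_{2}^{n}$-manifolds \cite[Theorem 7.10]{cgp} and for formal manifolds
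\cite[\S 4]{csw}. The established proof consists of two unrelated arguments.

For uniqueness, one approximates a function by polynomials modulo each power of
the ideal of a point. One then checks that pullbacks respect these powers, and
that a function lying in all the powers at all points is zero. This is the route
of \cite{vysoky}, which builds on the graded Hadamard lemma of Fairon
\cite{fairon}.

For existence, one defines the pullback by a formal Taylor series and verifies
that it preserves products. In \cite[Lemmas A.2 and A.3]{vysoky}, this is done by
matching the terms and signs of multiple sums, while \cite{bcf, cgp} leave the
verification to the reader. The neatest alternatives we know are to exponentiate
a derivation \cite[Lemma 1.1]{helein}, or to factor the pullback into an infinite
jet prolongation and a substitution of formal power series \cite[\S 3]{gk}. Both
rely on the Leibniz formula of arbitrary order, and both still need a separate
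proof of uniqueness.

The observation behind this paper is that uniqueness does not require a pullback
to preserve all products. It is enough that it respects multiplication \textit{by
the coordinates}. A uniqueness statement for such linear maps follows by a short
induction from the first order Hadamard identity on a ball. Since it does not
assume multiplicativity, it can be used to prove it: if $\Phi$ is the Taylor
substitution, the maps
\begin{equation*}
f \mapsto \Phi(f \cdot g), \qquad f \mapsto \Phi(f) \cdot \Phi(g)
\end{equation*}
both respect multiplication by the coordinates and agree on $f = 1$, so they are
equal. One lemma thus replaces both of the arguments above.

The Taylor substitution and Hadamard's identity are classical, and so is
Proposition \ref{prop_values} below. The idea of the lemma is borrowed from
Fourier analysis, where Hadamard's identity shows that an operator commuting with
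the coordinates is multiplication by a function, see the proof of
\cite[Lemma 7.1.4]{hormander}. The induction is that of Nakayama's lemma for
separated filtrations. Our contribution is to apply this idea to pullbacks, so
that their multiplicativity becomes a case of uniqueness. We have not seen the
chart theorem proved in this way. No result of the cited works is used in the
proofs.

The text has three sections.
\begin{enumerate}[$\bullet$]
\item Section \ref{sec_domains} recalls the definitions and shows that pullbacks
preserve values of functions.
\item Section \ref{sec_morphisms} contains the lemma on linear maps, the
substitution formula, and the proof of the graded domain theorem, which is
Theorem \ref{thm_domain}.
\item Section \ref{sec_consequences} deduces the global version, Theorem
\ref{thm_global}. It also shows that the same lemma replaces polynomial
approximation in the study of vector fields.
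\end{enumerate}

\section{Graded domains} \label{sec_domains}
We follow the conventions of \cite{vysoky}. A graded vector space is a sequence
of real vector spaces indexed by $\Z$, so each element $f$ has a degree $|f|$.
Graded algebras are associative, unital, and satisfy
$f \cdot g = (-1)^{|f||g|} g \cdot f$. Their morphisms are linear and preserve
degrees, products and units. Sheaf axioms are imposed in each degree separately.
We omit restriction maps from the notation.

\subsection{Functions and their order}
Fix non-negative integers $(n_{j})_{j \in \Z}$ with a finite sum. Take graded
commuting variables $\xi_{1}, \dots, \xi_{n_{\ast}}$ of non-zero degrees, with
$n_{j}$ of them in each degree $j \neq 0$. A \textbf{monomial} is an expression
$\xi^{\fp} = \xi_{1}^{p_{1}} \cdots \xi_{n_{\ast}}^{p_{n_{\ast}}}$, where
$p_{\mu} \leq 1$ if $|\xi_{\mu}|$ is odd. The \textbf{weight} $w(\fp)$ of a
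multi-index is the sum of its entries.

A \textbf{function of degree $k$} over an open set $U \subseteq \R^{n_{0}}$ is a
formal series
\begin{equation}
f = \sum_{\fp} f_{\fp} \, \xi^{\fp},
\end{equation}
where the $f_{\fp}$ are ordinary smooth functions on $U$, and $f_{\fp} = 0$
unless $|\xi^{\fp}| = k$. With the product of formal series and coefficientwise
restrictions, functions form a sheaf of graded algebras $\Cinf_{(n_{j})}$. The
\textbf{graded domain} $U^{(n_{j})}$ is the set $U$ equipped with this sheaf.

The \textbf{body} of $f$ is $\ul{f} := f_{\mathbf{0}}$, and its \textbf{value} at
$a \in U$ is $f(a) := \ul{f}(a)$. Both vanish if $|f| \neq 0$, so $f - f(a)$
makes sense in every degree. Evaluation at $a$ preserves sums and products.

We say that $f$ has \textbf{order at least $q$}, if $f_{\fp} = 0$ whenever
$w(\fp) < q$. These bounds add up under multiplication. A family of functions of
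one degree is \textbf{summable}, if for each $q$, all but finitely many members
have order at least $q$. Each coefficient of its sum is then a finite sum. Such
sums can therefore be regrouped, restricted, and multiplied by a function term by
term.

\subsection{Morphisms and values}
Let $V^{(m_{j})}$ be a second graded domain. A \textbf{morphism}
$\varphi: U^{(n_{j})} \rightarrow V^{(m_{j})}$ is a morphism of graded locally
ringed spaces. It consists of a continuous map $\ul{\varphi}: U \rightarrow V$
and a morphism of sheaves of graded algebras
$\varphi^{\ast}: \Cinf_{(m_{j})} \rightarrow \ul{\varphi}_{\ast} \Cinf_{(n_{j})}$,
which is required to preserve the maximal ideals of the stalks. The last
requirement turns out to be automatic.

\begin{prop} \label{prop_values}
\leavevmode
\begin{enumerate}[(i)]
\item The germ of a function $f$ at $a$ is invertible, if and only if
$f(a) \neq 0$. Hence the germs with zero value form the unique maximal ideal of
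the stalk.
\item Let $\ul{\varphi}: U \rightarrow V$ be continuous and let
$\varphi^{\ast}: \Cinf_{(m_{j})} \rightarrow \ul{\varphi}_{\ast} \Cinf_{(n_{j})}$
be any morphism of sheaves of graded algebras. For every $a \in U$ and every $f$
defined near $\ul{\varphi}(a)$, one has
\begin{equation} \label{eq_values}
(\varphi^{\ast}f)(a) = f(\ul{\varphi}(a)).
\end{equation}
In particular, $(\ul{\varphi}, \varphi^{\ast})$ is a morphism of graded domains.
\end{enumerate}
\end{prop}
\begin{proof}
An invertible germ has a non-zero value, since evaluation preserves products. If
$f(a) \neq 0$, then $|f| = 0$, and near $a$ we can write
$f = \ul{f} \cdot (1 - u)$ with $u$ of order at least $1$. The inverse is
$\ul{f}^{-1} \sum_{q \geq 0} u^{q}$. This proves $(i)$.

For $|f| \neq 0$, both sides of (\ref{eq_values}) vanish. For $|f| = 0$, put
$c := (\varphi^{\ast}f)(a)$. The germ of $\varphi^{\ast}(f - c)$ at $a$ is not
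invertible, so neither is the germ of $f - c$ at $\ul{\varphi}(a)$. By $(i)$,
this means that $f(\ul{\varphi}(a)) = c$.
\end{proof}

\section{Morphisms in coordinates} \label{sec_morphisms}
Write $y^{1}, \dots, y^{m_{0}}$ for the standard coordinates on $V$ and
$\theta_{1}, \dots, \theta_{m_{\ast}}$ for the formal variables of $V^{(m_{j})}$.
Together they form a finite list of \textbf{coordinates}, denoted by $(z^{K})$.

\begin{definition} \label{def_data}
\textbf{Coordinate data} from $U^{(n_{j})}$ to $V^{(m_{j})}$ consist of
\begin{enumerate}[(i)]
\item a smooth map $\ul{\varphi}: U \rightarrow V$;
\item functions $\bar{y}^{1}, \dots, \bar{y}^{m_{0}} \in \Cinf_{(n_{j})}(U)$ of
degree zero and with zero body;
\item functions
$\bar{\theta}_{1}, \dots, \bar{\theta}_{m_{\ast}} \in \Cinf_{(n_{j})}(U)$ with
$|\bar{\theta}_{\nu}| = |\theta_{\nu}|$.
\end{enumerate}
We then put $\hat{y}^{j} := y^{j} \circ \ul{\varphi} + \bar{y}^{j}$ and
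$\hat{\theta}_{\nu} := \bar{\theta}_{\nu}$, and denote this list by
$(\hat{z}^{K})$.
\end{definition}
The functions $\hat{z}^{K}$ are the intended pullbacks of the coordinates. By
construction, they satisfy
\begin{equation} \label{eq_datavalues}
\hat{z}^{K}(a) = z^{K}(\ul{\varphi}(a)) \quad \text{for all } a \in U.
\end{equation}

\subsection{Intertwiners and their rigidity}
\begin{definition}
Fix coordinate data. An \textbf{intertwiner of degree $\ell$} is a collection of
$\R$-linear maps
$L: \Cinf_{(m_{j})}(W) \rightarrow \Cinf_{(n_{j})}(\ul{\varphi}^{-1}(W))$ of
degree $\ell$, one for each open $W \subseteq V$, which commute with restrictions
and satisfy
\begin{equation} \label{eq_intertwiner}
L(z^{K} \cdot f) = \hat{z}^{K} \cdot L(f)
\end{equation}
for all coordinates $z^{K}$ and all functions $f$.
\end{definition}
We do not assume that $L$ preserves products or infinite sums.

\begin{lemma}[\textbf{Rigidity}] \label{lem_rigidity}
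Two intertwiners of the same degree which agree on the function $1$ are equal.
\end{lemma}
\begin{proof}
On an open ball centered at $b \in V$, every function can be written as a finite
sum
\begin{equation} \label{eq_hadamard}
f = f(b) + \sum_{K} (z^{K} - z^{K}(b)) \cdot h_{K},
\qquad |h_{K}| = |f| - |z^{K}|.
\end{equation}
For the part $f - \ul{f}$, sort the monomials by their first factor $\theta_{\nu}$
and recall that $\theta_{\nu}(b) = 0$. For the body, the fundamental theorem of
calculus gives Hadamard's identity
\begin{equation*}
\ul{f}(y) = \ul{f}(b) + \sum_{j} (y^{j} - b^{j})
\int_{0}^{1} (\partial_{j} \ul{f})(b + t(y-b)) \, dt.
\end{equation*}

Let $L$ be the difference of the two intertwiners. It is an intertwiner with
$L(1) = 0$. It suffices to show, for each $q \geq 0$, that $L(f)$ has order at
least $q$ for every function $f$ over every open subset of $V$. For $q = 0$ there
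is nothing to prove. Assume the claim for some $q$.

Let $f \in \Cinf_{(m_{j})}(W)$, $a \in \ul{\varphi}^{-1}(W)$ and $w(\fp) = q$. We
need $L(f)_{\fp}(a) = 0$. As $L$ commutes with restrictions, we may take $W$ to be
a ball centered at $b := \ul{\varphi}(a)$. Applying $L$ to (\ref{eq_hadamard})
yields
\begin{equation*}
L(f) = \sum_{K} (\hat{z}^{K} - z^{K}(b)) \cdot L(h_{K}).
\end{equation*}
Each $L(h_{K})$ has order at least $q$, so only the body of the first factor
contributes in weight $q$. Therefore
\begin{equation*}
L(f)_{\fp}(a) = \sum_{K} (\hat{z}^{K}(a) - z^{K}(b)) \, L(h_{K})_{\fp}(a),
\end{equation*}
and this is zero by (\ref{eq_datavalues}).
\end{proof}

\subsection{The substitution formula}
Next, we exhibit an intertwiner. For $\alpha \in \N_{0}^{m_{0}}$, the symbols
$\alpha!$, $\partial^{\alpha}$ and $\bar{y}^{\alpha}$ have their usual meaning,
and $e_{j}$ denotes the $j$-th unit multi-index. We also write
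$\bar{\theta}^{\fr} := \bar{\theta}_{1}^{r_{1}} \cdots
\bar{\theta}_{m_{\ast}}^{r_{m_{\ast}}}$.

\begin{lemma} \label{lem_formula}
Fix coordinate data. For $f = \sum_{\fr} f_{\fr} \theta^{\fr}$, set
\begin{equation} \label{eq_formula}
\Phi(f) := \sum_{\fr} \sum_{\alpha} \frac{1}{\alpha!}
(\partial^{\alpha} f_{\fr} \circ \ul{\varphi}) \,
\bar{y}^{\alpha} \, \bar{\theta}^{\fr}.
\end{equation}
Then $\Phi$ is an intertwiner of degree zero, and $\Phi(1) = 1$.
\end{lemma}
\begin{proof}
All $\bar{y}^{j}$ and $\bar{\theta}_{\nu}$ have zero body. The term labeled by
$(\fr,\alpha)$ thus has order at least $w(\fr) + w(\alpha)$, and its degree is
$|f|$, so the family is summable. Clearly $\Phi$ is linear, commutes with
restrictions and sends $1$ to $1$. Moreover,
$\Phi(f) = \sum_{\fr} \Phi(f_{\fr}) \bar{\theta}^{\fr}$, where each
$\Phi(f_{\fr})$ has degree zero and so commutes with all functions.

By this expression, it is enough to check (\ref{eq_intertwiner}) for $y^{j}$ on
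an ordinary smooth function $h$. Since
$\partial^{\alpha}(y^{j} h) = y^{j} \partial^{\alpha} h +
\alpha_{j} \partial^{\alpha - e_{j}} h$, we get
\begin{equation*}
\Phi(y^{j} h) = (y^{j} \circ \ul{\varphi}) \, \Phi(h) +
\sum_{\alpha : \, \alpha_{j} \geq 1}
\frac{\partial^{\alpha - e_{j}} h \circ \ul{\varphi}}{(\alpha - e_{j})!} \,
\bar{y}^{\alpha}
= (y^{j} \circ \ul{\varphi} + \bar{y}^{j}) \, \Phi(h).
\end{equation*}

As for $\theta_{\nu}$, graded commutativity turns $\theta_{\nu} \theta^{\fr}$
into $0$ or $\pm \theta^{\fr + e_{\nu}}$. The barred variables have the same
degrees, so $\bar{\theta}_{\nu} \bar{\theta}^{\fr}$ is correspondingly $0$ or
$\pm \bar{\theta}^{\fr + e_{\nu}}$, with the same sign. Hence
$\Phi(\theta_{\nu} f) = \sum_{\fr} \Phi(f_{\fr}) \bar{\theta}_{\nu}
\bar{\theta}^{\fr} = \bar{\theta}_{\nu} \Phi(f)$.
\end{proof}

\begin{rem}
Formula (\ref{eq_formula}) is the one of \cite[Lemmas 3.11 and 3.12]{vysoky}. The
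inner sum is written there over tuples $(j_{1}, \dots, j_{k})$ with the factor
$1/k!$, and each $\alpha$ of weight $k$ accounts for $k!/\alpha!$ such tuples.
\end{rem}

\subsection{The main statement}
\begin{theorem}[\textbf{Graded domain theorem}] \label{thm_domain}
Morphisms $\varphi: U^{(n_{j})} \rightarrow V^{(m_{j})}$ are in bijection with
the coordinate data of Definition \ref{def_data}. The data of a morphism
$(\ul{\varphi}, \varphi^{\ast})$ are its underlying map $\ul{\varphi}$, which is
smooth, and the functions
\begin{equation} \label{eq_dataofmorphism}
\bar{y}^{j} = \varphi^{\ast}(y^{j}) - y^{j} \circ \ul{\varphi}, \qquad
\bar{\theta}_{\nu} = \varphi^{\ast}(\theta_{\nu}).
\end{equation}
The morphism with given data is $(\ul{\varphi}, \Phi)$, where $\Phi$ is defined
by (\ref{eq_formula}).
\end{theorem}
\begin{proof}
Let $\varphi$ be a morphism. By (\ref{eq_values}), $y^{j} \circ \ul{\varphi}$ is
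the body of $\varphi^{\ast}(y^{j})$. Thus $\ul{\varphi}$ is smooth and
(\ref{eq_dataofmorphism}) defines coordinate data with
$\hat{z}^{K} = \varphi^{\ast}(z^{K})$. Both $\varphi^{\ast}$ and $\Phi$ are
intertwiners for these data, and both send $1$ to $1$. By Lemma
\ref{lem_rigidity}, $\varphi^{\ast} = \Phi$.

Conversely, start with any coordinate data. Fix an open set $W \subseteq V$ and
$g \in \Cinf_{(m_{j})}(W)$. On functions $f$ over open subsets of $W$, consider
the maps
\begin{equation*}
f \mapsto \Phi(f \cdot g), \qquad f \mapsto \Phi(f) \cdot \Phi(g).
\end{equation*}
By Lemma \ref{lem_formula}, both are intertwiners of degree $|g|$ for the data
restricted to $\ul{\varphi}^{-1}(W) \rightarrow W$, and both send $1$ to
$\Phi(g)$. By Lemma \ref{lem_rigidity}, they are equal. So $\Phi$ preserves
products, and $(\ul{\varphi}, \Phi)$ is a morphism by Proposition
\ref{prop_values}-$(ii)$. Since
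$\Phi(z^{K}) = \hat{z}^{K} \cdot \Phi(1) = \hat{z}^{K}$, its data are the given
ones.
\end{proof}

\section{Consequences} \label{sec_consequences}
\subsection{The global version}
A \textbf{graded manifold} $\M = (M, \Cinf_{\M})$ is a graded locally ringed
space, with $M$ Hausdorff and second countable, which is covered by charts
isomorphic to graded domains for one fixed sequence $(n_{j})$. Values of
functions are computed in a chart. By (\ref{eq_values}), the choice of the chart
does not matter.

\begin{theorem} \label{thm_global}
Let $\M$ be a graded manifold. The assignment
$\phi \mapsto (\phi^{\ast}(z^{K}))$ is a bijection from the morphisms
$\phi: \M \rightarrow V^{(m_{j})}$ onto the collections
$(\hat{z}^{K}) = (\hat{y}^{j}, \hat{\theta}_{\nu})$ in $\Cinf_{\M}(M)$, such that
$|\hat{z}^{K}| = |z^{K}|$ and the point
$(\hat{y}^{1}(a), \dots, \hat{y}^{m_{0}}(a))$ lies in $V$ for every $a \in M$.
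This point is then $\ul{\phi}(a)$.
\end{theorem}
\begin{proof}
When $\M$ is a graded domain, this is Theorem \ref{thm_domain}, with each
$\hat{y}^{j}$ split into its body and the rest. For general $\M$, restriction to
charts shows that every morphism yields a collection as stated, and that
$\ul{\phi}$ is as described.

Given such a collection, cover $M$ by chart domains $U_{i}$. For each $i$, there
is a unique morphism $\phi_{i}: \M|_{U_{i}} \rightarrow V^{(m_{j})}$ pulling
$z^{K}$ back to $\hat{z}^{K}$. The set $U_{i} \cap U_{i'}$ is again a chart
domain, so $\phi_{i}$ and $\phi_{i'}$ agree on it by uniqueness. The maps
$\ul{\phi_{i}}$ therefore glue to a continuous map $\ul{\phi}$. For each
$f \in \Cinf_{(m_{j})}(W)$, the functions $\phi_{i}^{\ast}(f)$ glue to a unique
function $\phi^{\ast}(f)$ over $\ul{\phi}^{-1}(W)$. The pair
$(\ul{\phi}, \phi^{\ast})$ is a morphism with
$\phi^{\ast}(z^{K}) = \hat{z}^{K}$, because all these conditions can be tested on
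the sets $U_{i}$. Any other such morphism restricts to $\phi_{i}$ on each $U_{i}$,
so it equals $\phi$.
\end{proof}

\subsection{Derivations}
In \cite{vysoky}, polynomial approximation is used again for vector fields and
for the chain rule. Lemma \ref{lem_rigidity} can replace it there as well.

\begin{cor} \label{cor_derivations}
Let $\varphi: U^{(n_{j})} \rightarrow V^{(m_{j})}$ be a morphism. Let
$D: \Cinf_{(m_{j})} \rightarrow \ul{\varphi}_{\ast} \Cinf_{(n_{j})}$ be a linear
map of sheaves of degree $\ell$, such that
\begin{equation}
D(f \cdot g) = D(f) \cdot \varphi^{\ast}(g) +
(-1)^{\ell |f|} \varphi^{\ast}(f) \cdot D(g).
\end{equation}
If $D(z^{K}) = 0$ for all $K$, then $D = 0$.
\end{cor}
\begin{proof}
Taking $f = g = 1$ gives $D(1) = 0$. Taking $f = z^{K}$ shows that
$g \mapsto (-1)^{\ell |g|} D(g)$ is an intertwiner for the data of $\varphi$. It
vanishes by Lemma \ref{lem_rigidity}.
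\end{proof}

\begin{rem}
Let $\partial_{K}$ be the coordinate vector fields on $V^{(m_{j})}$, and let $X$
be a graded derivation of the structure sheaf of $U^{(n_{j})}$. The corollary,
applied to the difference of the two sides, gives
\begin{equation}
X(\varphi^{\ast} f) = \sum_{K} X(\varphi^{\ast} z^{K}) \cdot
\varphi^{\ast}(\partial_{K} f).
\end{equation}
When $\varphi$ is the identity, this expands $X$ in the coordinate frame. When
$X$ is a coordinate vector field, it is the chain rule. Compare
\cite[Propositions 4.14 and 4.20]{vysoky}.
\end{rem}

\section*{Final remarks}
\addcontentsline{toc}{section}{Final remarks}
Some form of Hadamard's identity has to enter any proof. Let the target be an
ordinary domain, and let the source be a point with two variables of degrees $1$
and $-1$. Its functions of degree zero form the algebra of dual numbers. Theorem
\ref{thm_domain} then says that every point derivation of smooth germs is a linear
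combination of partial derivatives. This is equivalent to (\ref{eq_hadamard})
modulo the square of the maximal ideal.

The group $\Z$ played no special role. With the appropriate sign rule, the same
proof applies to smooth supermanifolds and to $\Z_{2}^{n}$-manifolds. It also
covers the local model with formal variables of degree zero, proposed at the end
of \cite{vysoky}. In that case, one has to add to Definition \ref{def_data} that
every $\bar{\theta}_{\nu}$ has zero body, a condition which is necessary by
(\ref{eq_values}).

We did use that there are finitely many coordinates, as is assumed in
\cite{vysoky}. This is what makes the sum (\ref{eq_hadamard}) finite, so that a
merely linear map can be applied to it term by term. We make no claim about the
models with infinitely many coordinates studied in \cite{ks}.

\end{document}
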